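\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}[1]{\ensuremath{\mathbf{(H_{#1})}}}

\title{A characterization of the Hunt property for generalized Mehler semigroups and applications to cylindrical L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
A generalized Mehler semigroup on a Hilbert space $H$ is built from a $C_0$-semigroup $(T_t)$ and probability measures $(\mu_t)$. We give a necessary and sufficient condition for it to be the transition function of a Hunt process on $H$ with the norm topology, whenever $(T_t)$ is quasi-contractive. No further assumption is made on the generator or on the noise. The condition consists of a tail estimate and the square summability of certain quantiles of the measures $\mu_t\circ T_s^{-1}$. It replaces the sufficient conditions of Beznea, C\^impean and R\"ockner by an exact one, for a larger class of generators. For arbitrary $C_0$-semigroups the condition remains necessary, its $\ell^1$ version is sufficient, and the Hunt property is equivalent to the existence of a norm-like Lyapunov function. Quasi-contractivity cannot be removed from the characterization: we construct two Gaussian Mehler semigroups with the same measures $\mu_t\circ T_s^{-1}$, one with continuous paths and the other with nowhere bounded paths. For Gaussian noise and for cylindrical L\'evy noise we express the criterion through the covariance and the L\'evy measure, and we apply it to stochastic heat equations.

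\medskip\noindent
{\bf Mathematics Subject Classification (2020):} 60H15, 60J35, 60J40, 60G17, 60G51, 47D06.

\section{Introduction}

Let $H$ be a real separable Hilbert space, $(T_t)_{t\ge0}$ a $C_0$-semigroup on $H$ with generator $A$, and $(\mu_t)_{t\geq0}$ a family of probability measures on $H$ such that
\begin{equation}\label{eq:M}
\lim_{t\to0}\mu_t=\mu_0=\delta_0\ \text{ weakly},\qquad \mu_{t+s}=(\mu_t\circ T_s^{-1})*\mu_s,\quad s,t\ge0 .
\end{equation}
These data define the \emph{generalized Mehler semigroup} \cite{BRS,FR}
\[
P_tf(x)=\int_H f(T_tx+y)\,\mu_t(dy).
\]
The main example is the transition function of $dX=AX\,dt+dZ$, where the L\'evy noise $Z$ need not take values in $H$. We say that $(P_t)$ has the \emph{Hunt property} if it is the transition function of a Hunt process on $H$ with the norm topology, that is, of a c\`adl\`ag, quasi-left continuous strong Markov process. This is automatic in finite dimensions. In infinite dimensions it can fail, and the known results fall into three groups.
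\begin{enumerate}[(i)]
\item \emph{Maximal inequalities.} Call $(T_t)$ \emph{quasi-contractive} if $\|T_t\|\le e^{\omega t}$ for some $\omega\geq0$. For such semigroups and $H$-valued $Z$, the paths are c\`adl\`ag by the work of Kotelenez \cite{Ko}. For Wiener noise with covariance $Q$, the factorization method \cite[Theorem 5.11]{DZ} gives continuous paths if $\int_0^1t^{-a}\tr(T_tQT_t^*)\,dt<\infty$ for some $a>0$. Veraar and van Winden \cite{VW} recently showed that, for general semigroups, the convolution of a random square integrable integrand with a real Brownian motion can be unbounded, while deterministic integrands always give continuous paths.
\item \emph{Diagonal equations.} For Gaussian noise, Iscoe, Marcus, McDonald, Talagrand and Zinn \cite{IMMTZ} found a nearly sharp criterion, and Fernique \cite{Fe} an exact one. Brze\'zniak et al.\ \cite{Betal} showed that the paths may fail to be c\`adl\`ag even if all jumps of $Z$ lie in $H$, and recorded the characterization as an open problem. Liu and Zhai \cite{LZ12,LZ16} settled the stable and semi-stable cases. Scalar projections of the solution are treated in \cite{BGT}.
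\item \emph{Sufficient conditions for non-diagonal noise.} Peszat and Zabczyk \cite{PZ} gave moment conditions on the L\'evy measure for analytic semigroups. The closest work is that of Beznea, C\^impean and R\"ockner \cite{BCR}. Using Lyapunov functions, they prove the Hunt property when $A$ is bounded, and when $A^*$ has an orthonormal eigenbasis with real eigenvalues tending to $-\infty$ and certain spectral and moment bounds hold. In both cases $(T_t)$ is quasi-contractive.
\end{enumerate}

\emph{The aim of this paper is to solve the characterization problem for all quasi-contractive $(T_t)$ and all $(\mu_t)$, and to determine how much of the answer survives for arbitrary $C_0$-semigroups.}

Let $\tilde\mu_t:=\mu_t*\mu_t(-\,\cdot)$. Our main result, Theorem \ref{thm:main}, says that for quasi-contractive $(T_t)$ the Hunt property holds if and only if the following two conditions are met. First, $\limsup_{t\to0}t^{-1}\mu_t(\|y\|>R)$ tends to $0$ as $R\to\infty$. Second,
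\begin{equation}\label{eq:intro}
\sum_k r_k^2<\infty\quad\text{whenever}\quad t_0\le\tfrac12,\quad 0<t_{k+1}\le t_k^2,\quad r_k\geq0,\quad
\tilde\mu_{t_k}\big(\|T_{t_{k+1}}y\|\ge r_k\big)\ge\frac{t_k}{t_{k-1}} .
\end{equation}
The last inequality means that a time window of length $t_{k-1}$ is likely to contain a subwindow of length $t_k$ in which the noise produces a displacement of size $r_k$. Along nested windows these displacements add up in the $\ell^2$ sense. The theorem says that this accumulation, and jumps out of $H$, are the only obstructions.

For Gaussian $\mu_t$ with covariance $Q_t$, the criterion becomes $\int_0^1\|Q_t\|\,dt/t<\infty$ (Corollary \ref{cor:gauss}). For cylindrical L\'evy noise it involves only the L\'evy measures of $\mu_t$ (Theorem \ref{thm:cyl}). In particular, once the $\mu_t$ exist on $H$, it is enough that the L\'evy measure $\nu$ of the noise lives on $H$ and satisfies
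\[
\int_0^1r\log^+\nu(\|x\|>r)\,dr<\infty .
\]
For the stochastic heat equation considered in \cite{BCR} we obtain the exact range of parameters (Corollary \ref{cor:heat}).

For arbitrary $(T_t)$ the two conditions remain necessary, and they become sufficient if $r_k^2$ is replaced by $r_k$. We also show that the Hunt property is always equivalent to local boundedness of the paths, to their weak right continuity, and to the existence of a Lyapunov function of the kind used in \cite{BCR} (Theorem \ref{thm:equiv}). One would like \eqref{eq:intro} to be sufficient in this generality as well. Theorem \ref{thm:counter} disproves this: no exponent $p>1$ suffices, and no condition depending only on the measures $\mu_t\circ T_s^{-1}$ can characterize the Hunt property for all $C_0$-semigroups.

Several tools in the proofs are classical. Proposition \ref{prop:dich} is an analogue of Belyaev's alternative for stationary Gaussian processes, and the oscillation count in Theorem \ref{thm:equiv} is of Dynkin--Kinney type. The necessity of a Lyapunov function parallels that of a nest of compacts \cite{LR}. We use the second moment method as in the study of exceptional times, the stopping argument of Hoffmann-J\o rgensen, and the doubly exponential scales of generic chaining. Chaining also gives a general, non-explicit description of suprema of infinitely divisible processes \cite{BM}, which we do not use. The seminorms in Proposition \ref{prop:contr} are those behind the Sz.-Nagy dilation, applied to stochastic convolutions in \cite{HS}. The counterexample starts from Babenko's conditional basis, as do those of \cite{VW}; here the noise is additive and time-homogeneous, and the unboundedness is produced by fast rotations.

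Section \ref{S:equiv} reduces the Hunt property to boundedness. Section \ref{S:main} proves the main theorem. Section \ref{S:gauss} contains the Gaussian case and the counterexample. Section \ref{S:cyl} deals with cylindrical L\'evy noise and heat equations.

\section{Bounded paths, Lyapunov functions and Hunt processes}\label{S:equiv}

Throughout, $\kappa:=\sup_{t\le1}\|T_t\|\geq1$ and $\DD$ is the set of non-negative dyadic rationals.

\paragraph{Sums of symmetric vectors.}
Let $Y_1,\dots,Y_n$ be independent symmetric random vectors in $H$, let $S_k=Y_1+\dots+Y_k$, and let $|\cdot|$ be a continuous seminorm. L\'evy's inequalities \cite[Proposition 2.3]{LT} state that
\begin{equation}\label{eq:levy}
\PP\big(\max_k|S_k|>r\big)\le2\PP(|S_n|>r),\qquad \PP\big(\max_k|Y_k|>r\big)\le2\PP(|S_n|>r).
\end{equation}
For vectors $y_i$ in a Hilbert space and independent random signs $\eps_i$ we have $\EE\|\sum\eps_iy_i\|^4\le3(\sum\|y_i\|^2)^2$. By the Paley--Zygmund inequality,
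\begin{equation}\label{eq:PZ}
\PP\Big(\big\|\sum\eps_iy_i\big\|^2\ge\tfrac12\sum\|y_i\|^2\Big)\ge\tfrac1{12}.
\end{equation}
We need the following form of the Hoffmann-J\o rgensen inequality.

\begin{lem}\label{lem:HJ}
Suppose that $\PP(|S_n|>r)\le\eps$, and let $K\in\mathbb N$. Outside an event of probability at most $(2\eps)^K$,
\[
\Big|\sum_{i\in I}Y_i\Big|\le K\Big(2r+\max_{i\in I}|Y_i|\Big)\quad\text{for all intervals } I\subset\{1,\dots,n\}.
\]
In particular, if $\eps\le1/4$ and $|Y_i|\le b$ for all $i$, then $\EE|S_n|^2\le6(2r+b)^2$.
\end{lem}

\begin{proof}
Let $\sigma_0=0$ and let $\sigma_{j+1}$ be the first $k>\sigma_j$ with $|S_k-S_{\sigma_j}|>r$. Applying \eqref{eq:levy} after reordering the summands, we get $\PP(\max_{k>l}|S_k-S_l|>r)\le2\eps$ for each $l$. Hence $\PP(\sigma_K\le n)\le(2\eps)^K$. If $\sigma_K>n$, removing the indices $\sigma_j$ from $I$ leaves at most $K$ runs, and the sum over each run has seminorm at most $2r$. The last assertion follows by summing the tail bounds over $K$.
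\end{proof}

\paragraph{A dichotomy.}
Let $X$ be a Markov process with transition function $(P_t)$ and $X_0=0$, given by Kolmogorov's construction. Put $\xi(s,t):=X_t-T_{t-s}X_s$ for $s\le t$. Then
\[
\xi(r,t)=T_{t-s}\xi(r,s)+\xi(s,t),\qquad r\le s\le t,
\]
and $(\xi(s,s+t))_{t\ge0}$ is a copy of $X$ independent of $(X_r)_{r\le s}$. By \eqref{eq:M}, $X$ is right continuous in probability. If $X'$ is an independent copy of $X$, then $\tilde X:=X-X'$ is the process associated with $(\tilde\mu_t)$.

\begin{prop}\label{prop:dich}
There is a constant $\chi\in\{0,\infty\}$ such that a.s.
\[
\limsup_{\DD\ni t\downarrow0}\|X_t\|=\limsup_{\DD\ni t\downarrow0}\|\tilde X_t\|=\chi .
\]
If $\chi=\infty$, then a.s.\ $X$ is unbounded on $\DD\cap I$ for every non-empty open interval $I\subset(0,\infty)$.
\end{prop}

\begin{proof}
All times are taken in $\DD$. Since $\xi(s,t)\to X_t$ in probability as $s\downarrow0$, Kolmogorov's zero--one law shows that $\limsup_{t\downarrow0}\|X_t\|$ and $\phi(x):=\limsup_{t\downarrow0}\|x+\tilde X_t\|^2$ are a.s.\ constant, for each $x\in H$. By symmetry $\phi(x)=\phi(-x)$, so the parallelogram law gives $\phi(x)\ge\|x\|^2+\phi(0)$. By the Markov property and the strong continuity of $(T_t)$, a.s.\ for all $s\in\DD$,
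\[
\limsup_{t\downarrow0}\|\tilde X_{s+t}\|^2=\phi(\tilde X_s)\ge\|\tilde X_s\|^2+\phi(0).
\]
Taking the upper limit as $s\downarrow0$ yields $\phi(0)\ge2\phi(0)$, so $\phi(0)\in\{0,\infty\}$.

If $\phi(0)=\infty$, then $\limsup\|X_t\|=\infty$ by the triangle inequality. If $\phi(0)=0$, then $\limsup\|X_t\|=0$, because conditioning on $X$ gives
\[
\PP\big(\sup_{t\le\delta}\|X_t\|>2\eps\big)\inf_{t\le\delta}\mu_t(\|y\|\le\eps)\le\PP\big(\sup_{t\le\delta}\|\tilde X_t\|>\eps\big).
\]
For the last assertion, apply the first one to $\xi(s,s+\cdot)$, $s\in\DD$.
\end{proof}

\paragraph{Hunt processes.}
The equality $\chi=0$ still allows jumps out of $H$ at a finite rate. These are excluded by the following condition.

\medskip\noindent
\HH{tail}. \quad $\displaystyle\lim_{R\to\infty}\limsup_{t\downarrow0}t^{-1}\mu_t(\|y\|>R)=0$.

\medskip
Let $(U_\alpha)$ be the resolvent of $(P_t)$. As in \cite{BCR}, a \emph{norm-like Lyapunov function} is a Borel $\alpha$-excessive function $V$, for some $\alpha\geq0$, such that $U_{\alpha+1}V<\infty$ and the sets $[V\le n]$ are bounded, that is, relatively weakly compact.

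\begin{thm}\label{thm:equiv}
For every generalized Mehler semigroup the following assertions are equivalent.
\begin{enumerate}[(i)]
\item $(P_t)$ has the Hunt property.
\item $X$ has a weakly right continuous modification.
\item $\sup_{t\in\DD\cap[0,1]}\|X_t\|<\infty$ a.s.
\item There exists a norm-like Lyapunov function.
\item $\chi=0$ and \HH{tail} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). By Proposition \ref{prop:dich} and the uniform boundedness principle, each of (ii), (iii), (v) implies $\chi=0$. For dyadic $\delta\in(0,1]$, the vectors $\xi((i-1)t,it)$, $i\le\delta/t$, are independent with law $\mu_t$, and are a.s.\ bounded by $(1+\kappa)\sup_{\DD\cap[0,\delta]}\|X\|$. Therefore
\begin{equation}\label{eq:rate}
\limsup_{t\downarrow0}t^{-1}\mu_t(\|y\|>R)\le-\delta^{-1}\log\PP\Big((1+\kappa)\sup_{\DD\cap[0,\delta]}\|X\|\le R\Big).
\end{equation}
Thus (iii) implies (v).

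\medskip
{\bf Step I:} \emph{If $\chi=0$, then a.s., for every $u\in[0,1]$,}
\begin{equation}\label{eq:osc}
\xi(s,t)\to0\quad\text{when $s<t$ in $\DD\cap[0,1]\setminus\{u\}$ tend to $u$ from the same side.}
\end{equation}
Fix $\eps>0$. On the grid $2^{-n}\ZZ$, let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first $t>\sigma_k$ such that $\|\xi(\sigma_k,t)\|>\eps$ or $t=\sigma_k+2$. The gaps are i.i.d. Since $\chi=0$, they exceed some $\delta>0$, independent of $n$, with probability at least $1/2$. So $N_n:=\#\{k\ge1:\sigma_k\le1\}$ is bounded in probability.

If $\sigma_k\le s<t<\sigma_{k+1}$ are grid points in $[0,1]$, then $\|\xi(s,t)\|\le(1+\kappa)\eps$. Hence the maximal number of disjoint grid intervals $(s,t]\subset[0,1]$ with $\|\xi(s,t)\|>(1+\kappa)\eps$ is at most $N_n$. This number increases with $n$, so it is a.s.\ bounded, and \eqref{eq:osc} follows. As $X_t=T_{t-s}X_s+\xi(s,t)$, the Cauchy criterion also shows that $X$ has left limits along $\DD$ at all points of $(0,1]$.

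\medskip
{\bf Step II:} \emph{Each of (ii) and (v) implies (iii).}
Under (ii), the path along $\DD$ is bounded on a right neighborhood of each point, and on a left neighborhood by Step I. Compactness gives (iii). Under (v), we use
\[
\max_{t\in2^{-n}\ZZ\cap[0,1]}\|X_t\|\le\kappa(N_n+1)\Big(\kappa\eps+\max_{i\le2^n}\|\xi((i-1)2^{-n},i2^{-n})\|\Big).
\]
The right-hand side is bounded in probability by \HH{tail}.

\medskip
{\bf Step III:} \emph{(iii) implies (i).}
Let $u\in[0,1)$, and let $y$ be a weak limit of $X_{s_j}$ with $\DD\ni s_j\downarrow u$, $s_j>u$. Since $(T_t^*)$ is strongly continuous, $T_{t-s_j}X_{s_j}\to T_{t-u}y$ weakly for $t>u$. Thus $\|X_t-T_{t-u}y\|\le\liminf_j\|\xi(s_j,t)\|$, and \eqref{eq:osc} gives $X_t\to y$ in norm as $\DD\ni t\downarrow u$. The same applies on each $[k,k+1]$, so the right limits form a c\`adl\`ag modification, again denoted by $X$.

The laws of $(T_tx+X_t)_{t\geq0}$, $x\in H$, define a c\`adl\`ag Markov process $Y$ with transition function $(P_t)$. Since $P_t$ preserves $C_b(H)$, it is strong Markov for the usual augmented filtration \cite[Section I.8]{BG}. Let $\sigma_n\uparrow\sigma$ be bounded stopping times and $Y':=\lim Y_{\sigma_n}$. For $f,g\in C_b(H)$, the strong Markov property at $\sigma_n$ gives in the limit
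\[
\EE\big[g(Y')\,\alpha U_\alpha f(Y')\big]=\EE\Big[g(Y')\,\alpha\int_0^\infty e^{-\alpha t}f(Y_{\sigma+t})\,dt\Big].
\]
Letting $\alpha\to\infty$, we see that $(Y',Y')$ and $(Y',Y_\sigma)$ have the same law. So $Y$ is quasi-left continuous.

\medskip
{\bf Step IV:} \emph{(iv) implies (iii), and (i) implies (iv).}
Given $V$, choose $x$ with $V(x)<\infty$. The non-negative supermartingale $e^{-\alpha t}V(T_tx+X_t)$ is a.s.\ bounded on $\DD$, which gives (iii). Under (i), take $X$ c\`adl\`ag, choose $R_n$ with $\PP(\sup_{t\le n}(n\|T_t\|+\|X_t\|)>R_n)\le2^{-n}$, and set
\[
V(x):=\sum_n\EE e^{-\sigma_n^x},\qquad\sigma_n^x:=\inf\{t>0:\|T_tx+X_t\|>R_n\}.
\]
This function is $1$-excessive and lower semicontinuous, and $V(x)\ge\#\{n:R_n<\|x\|\}$. For $n\ge\|x\|$ the $n$-th term is at most $e^{-n}+2^{-n}$. Hence $U_2V\le V<\infty$.
\end{proof}

\section{Characterization of the Hunt property}\label{S:main}

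It remains to decide when $\chi=0$. Call $(t_k)_{k\ge0}$ a \emph{scale} if $0<t_0\le1/2$ and $0<t_{k+1}\le t_k^2$ for all $k$. The largest scale is
\[
\tau_k:=2^{-2^k},\qquad k\ge0.
\]
For $p\ge1$ we introduce the following condition.

\medskip\noindent
\HH{p}. \quad We have $\sum_kr_k^p<\infty$ whenever $(t_k)$ is a scale, $r_k\ge0$, and
\begin{equation}\label{eq:adm}
\tilde\mu_{t_k}\big(\|T_{t_{k+1}}y\|\ge r_k\big)\ge t_k/t_{k-1},\qquad k\ge1.
\end{equation}

\begin{rem}\label{rem:robust}
The condition is unchanged if $t_k/t_{k-1}$ is multiplied by a constant $a\in(0,1)$. Indeed, $at_k/t_{k-1}\ge t_k/t_{k-2}$ for large $k$, and $\|T_{t_{k+1}}y\|\le\kappa\|T_{t_{k+2}}y\|$. So one can apply \HH{p} to the even and the odd subsequence, with $r_k/\kappa$.
\end{rem}

In Propositions \ref{prop:nec}--\ref{prop:contr} we write $X$ and $\xi$ for the symmetrized process and its increments. By Proposition \ref{prop:dich} this does not affect $\chi$.

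\begin{prop}\label{prop:nec}
If $\chi=0$, then \HH{2} holds.
\end{prop}

\begin{proof}
Suppose that \eqref{eq:adm} holds and $\sum r_k^2=\infty$. Dropping initial terms, we may assume that the sum over odd $k$ diverges and that $t_0$ is as small as we wish. Choose $F=\{1,3,\dots,2l-1\}$ with $\sum_{k\in F}r_k^2\ge2$. For $t\in[t_0,2t_0]$ and $k\in F$ put
\[
\eta_k(t):=T_{t_{k+1}}\xi(t-t_{k+1}-t_k,\,t-t_{k+1}),\qquad B_t:=\bigcap_{k\in F}\{\|\eta_k(t)\|\ge r_k\}.
\]
The time intervals involved are disjoint. So $X_t$ is the sum of the $\eta_k(t)$ and a remainder, all independent and symmetric. The number $b:=\PP(B_t)>0$ does not depend on $t$. Since $B_t$ is invariant under sign changes of the summands, \eqref{eq:PZ} shows that $A_t:=B_t\cap\{\|X_t\|\ge1\}$ has probability at least $b/12$.

The vectors $\eta_k(t+u)$ with $2t_k\le u$ are jointly independent of $B_t$. Hence
\[
\PP(B_t\cap B_{t+u})\le b^2g(u),\qquad g(u):=\prod_{k\in F,\ 2t_k>u}\frac{t_{k-1}}{t_k}.
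\]
The function $g$ is bounded and non-increasing, and
\[
\int_0^{t_0}g\le t_0+\sum_{k\in F}2t_k\prod_{j\in F,\,j\le k}\frac{t_{j-1}}{t_j}
=t_0+2t_0\sum_{k\in F}\frac{t_2}{t_1}\frac{t_4}{t_3}\cdots\frac{t_{k-1}}{t_{k-2}}\le5t_0 .
\]
Let $\GG:=2^{-n}\ZZ\cap[t_0,2t_0]$. By the Cauchy--Schwarz inequality,
\[
\PP\Big(\bigcup_{t\in\GG}A_t\Big)\ge\frac{(\sum_t\PP(A_t))^2}{\sum_{t,t'}\PP(B_t\cap B_{t'})}
\ge\frac{\#\GG}{144\,(g(0)+10\cdot2^nt_0)}\xrightarrow[n\to\infty]{}\frac1{1440}.
\]
As $t_0$ is arbitrarily small, this contradicts $\chi=0$.
\end{proof}

For the converse we first put \HH{p} in a dual form. For $n<m$, let $\rho(n,m)$ be the largest $r\ge0$ with $\tilde\mu_{\tau_m}(\|T_{\tau_{m+3}}y\|\ge r)\ge\tau_m/\tau_n$. It is non-increasing in $n$, and
\begin{equation}\label{eq:rho}
\tilde\mu_{\tau_m}\big(\|T_{\tau_{m+3}}y\|>\rho(n,m)\big)\le\tau_m/\tau_n .
\end{equation}

\begin{lem}\label{lem:dual}
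Under \HH{p} there are $n_*\geq1$ and a summable sequence $c_j\ge2^{-j}$, $j\ge n_*$, such that
\[
\rho(n,m)^p\le c[n,m):=\sum_{n\le j<m}c_j,\qquad n_*\le n<m.
\]
\end{lem}

\begin{proof}
For every chain $n_0<n_1<\cdots$ the series $\sum_k\rho(n_{k-1},n_k)^p$ converges. Indeed, $\rho(n_{k-1},n_k)\le\rho(n_{k-3},n_k)$ and $\|T_{\tau_{n_k+3}}y\|\le\kappa\|T_{\tau_{n_{k+3}}}y\|$. So \HH{p} applies to the numbers $\rho(n_{k-3},n_k)/\kappa$ along each residue class of $k$ modulo $3$.

Let $v(n)$ be the supremum of these sums over finite chains in $[n,\infty)$. Then $v(n_*)\le1$ for some $n_*\geq1$, since otherwise concatenation would produce a divergent series. Also $v(n)\ge\rho(n,m)^p+v(m)$. Take $c_j:=v(j)-v(j+1)+2^{-j}$.
\end{proof}

Assume \HH{p}. Fix $n_0\ge n_*$ with $c[n_0,\infty)\le1$, fix $J>n_0+3$, and put $\delta:=\tau_{J+5}$. In the next two propositions all summation indices and times $s,t,u$ lie in $\delta\ZZ$. Constants $C$ do not depend on $n_0$ or $J$, and $o(1)$ refers to $n_0\to\infty$, uniformly in $J$.

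Put $\xi_s:=\xi(s-\delta,s)$, extended to an i.i.d.\ family indexed by $\delta\ZZ$, so that $X_t=\sum_{0<s\le t}T_{t-s}\xi_s$. We group these terms by their age $t-s$. For $t\in\GG:=\delta\ZZ\cap(0,\tau_{n_0+1}]$ and $n_0<m<J$, let
\[
I_m(t):=\{s\in\GG:\tau_{m+1}\le t-s<\tau_m\},\qquad\eta_m(t):=\sum_{s\in I_m(t)}T_{t-s}\xi_s .
\]

\begin{prop}\label{prop:blocks}
Under \HH{p}, with probability $1-o(1)$ we have $\max_{t\in\GG}\sum_m\|\eta_m(t)\|^p\le C$.
\end{prop}

\begin{proof}
Put $f_m(x):=\sup\{\|T_ax\|:\tau_{m+1}/2\le a\le1\}$, which increases with $m$. Let $w_m(t):=\max_{s\in I_m(t)}f_m(\xi_s)$, with $w_m(t)=0$ if $I_m(t)$ is empty.

\medskip
{\bf Step I:} \emph{For $n_0\le n\le m<J$,}
\begin{equation}\label{eq:one}
q:=\PP\big(f_m(\xi_0)^p>\kappa^pc[n,m+2)\big)\le4\delta/\tau_n .
\end{equation}
Let $l=m+2$. The sum of the $\tau_l/\delta$ vectors $T_a\xi_{-a}$ with $\tau_{l+3}\le a<\tau_{l+3}+\tau_l$ has law $\tilde\mu_{\tau_l}\circ T_{\tau_{l+3}}^{-1}$. These $a$ are at most $\tau_{m+1}/2$, so $f_m\le\kappa\|T_a\cdot\|$. By \eqref{eq:levy}, \eqref{eq:rho} and Lemma \ref{lem:dual},
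\[
1-(1-q)^{\tau_l/\delta}\le2\tau_l/\tau_n\le1/2 .
\]
Taking logarithms gives \eqref{eq:one}.

\medskip
{\bf Step II:} \emph{With probability $1-o(1)$, $\sum_mw_m(t)^p\le10\kappa^p$ for all $t\in\GG$.}
For $n_0\le n<J$, call $s$ \emph{$n$-exceptional} if
\[
f_m(\xi_s)^p>2\kappa^pc[n,m+2)\quad\text{for some }m\in[n,J).
\]
Group these $m$ according to the interval $(2^{-i-1},2^{-i}]$ containing $c[n,m+2)\in[2^{-n},1]$. There are at most $n+1$ groups. If the displayed inequality holds for $m$, it holds without the factor $2$ for the largest element of the group of $m$. By \eqref{eq:one}, $s$ is therefore $n$-exceptional with probability at most $4(n+1)\delta/\tau_n$.

The expected number of $n_0$-exceptional points of $\GG$ is thus at most $4(n_0+1)\tau_{n_0}$. The expected number of pairs of distinct $n$-exceptional points of $\GG$ at distance less than $\tau_{n+2}=\tau_n^4$ is at most $16(n+1)^2\tau_n^2$. So with probability $1-o(1)$ there is no such point, and no such pair for any $n\ge n_0$.

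On this event fix $t$. Let $s_m\in I_m(t)$ attain $w_m(t)$, and let $n(m)$ be the largest $n\in[n_0,m]$ for which $s_m$ is not $n$-exceptional. Then
\[
w_m(t)^p\le2\kappa^pc[n(m),m+2).
\]
It suffices to show that each $j$ lies in at most five of the intervals $[n(m),m+2)$. At most four have $m\le j+2$. If $m\ge j+3$ and $n(m)\le j$, then $s_m$ is $(j+1)$-exceptional and $0<t-s_m<\tau_{j+3}$. The points $s_m$ are distinct, so this happens for at most one $m$.

\medskip
{\bf Step III:} \emph{Each block is controlled by its largest term.}
Let $n_0<m<J$ and $u\in\tau_{m+3}\ZZ\cap[0,1]$. Apply Lemma \ref{lem:HJ} to the vectors $T_{u-s}\xi_s$ with $\tau_{m+3}\le u-s<\tau_{m+3}+\tau_m$. By \eqref{eq:rho} we may take $r=\rho_m:=\rho(m-1,m)$ and $\eps=\tau_m^{1/2}$. We choose $K=20$. There are at most $2\tau_m^{-8}$ points $u$, and $\sum_{m>n_0}\tau_m^{-8}\tau_m^{10}=o(1)$. So with probability $1-o(1)$, for all $m$, $u$ and all intervals $I$ of such indices $s$,
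\begin{equation}\label{eq:block}
\Big\|\sum_{s\in I}T_{u-s}\xi_s\Big\|\le20\Big(2\rho_m+\max_{s\in I}\|T_{u-s}\xi_s\|\Big).
\end{equation}
Given $t$, let $u$ be the largest point of $\tau_{m+3}\ZZ$ with $u\le t$. For $s\in I_m(t)$ we have $\tau_{m+1}/2\le u-s<\tau_m$. Hence $\|\eta_m(t)\|\le20\kappa(2\rho_m+w_m(t))$. Since $\rho_m^p\le c_{m-1}$, Step II finishes the proof.
\end{proof}

For $p=1$ the triangle inequality now bounds the process. For $p=2$ we need orthogonality. We obtain it by splitting $\|X_t\|^2$ according to the time at which the semigroup will dissipate it.

\begin{prop}\label{prop:contr}
Suppose that $\|T_t\|\le e^{\omega t}$ and that \HH{2} holds. Then with probability $1-o(1)$,
\[
\|T_{\tau_{J-1}}X_t\|\le C\quad\text{for all }t\in\delta\ZZ\cap[0,\tau_{n_0+2}].
\]
\end{prop}

\begin{proof}
{\bf Step I:} \emph{The square function.}
Let $\mathcal S(t):=\sum_{0<s\le t-\tau_J}\|T_{t-s}\xi_s\|^2$. Multiplying the $\xi_s$ by independent random signs changes neither their joint law nor $\mathcal S$. Apply \eqref{eq:PZ}, conditionally on $(\xi_s)$, to the vector $(\eta_m(t))_m\in\bigoplus_mH$ at a point $t\in\GG$ maximizing $\mathcal S$. With the constant of Proposition \ref{prop:blocks}, we get
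\begin{equation}\label{eq:square}
\PP\Big(\max_{t\in\GG}\mathcal S(t)>2C\Big)\le12\,\PP\Big(\max_{t\in\GG}\sum_m\|\eta_m(t)\|^2>C\Big)=o(1).
\end{equation}

{\bf Step II:} \emph{Seminorms.}
For $0\le a\le b$, the quadratic form
\[
|x|_{a,b}^2:=e^{-2\omega a}\|T_ax\|^2-e^{-2\omega b}\|T_bx\|^2
\]
is non-negative and additive in the interval $[a,b]$, and $|T_sx|_{a,b}=e^{\omega s}|x|_{a+s,b+s}$. Put $|\cdot|_m:=|\cdot|_{0,\tau_{m+1}}\le\|\cdot\|$. The proof of \eqref{eq:block} shows that, with probability $1-o(1)$, that estimate also holds with $|\cdot|_m$ in place of the norm on both sides.

\medskip
{\bf Step III:} \emph{Old increments.}
Let $\bar\xi_s:=\xi_s1\{\|T_{\tau_J}\xi_s\|^2\le2\kappa^2\}$. If $s$ is not $n_0$-exceptional, then $\bar\xi_s=\xi_s$, because $\|T_{\tau_J}\cdot\|\le f_{J-1}$. So with probability $1-o(1)$ the two families agree on $\GG$.

Let $\bar S:=\sum_{\tau_J\le a<1}T_a\bar\xi_{1-a}$. By symmetry $2\bar S-X_1$ has the law of $X_1$, so $\PP(\|\bar S\|>R)\le2\tilde\mu_1(\|y\|>R)$. The terms of $\bar S$ are bounded by $\sqrt2\kappa^2$. Lemma \ref{lem:HJ} gives
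\[
\sum_{\tau_J\le a<1}\EE\|T_a\bar\xi_0\|^2=\EE\|\bar S\|^2\le C .
\]
The function $g(a):=e^{-2\omega a}\EE\|T_a\bar\xi_0\|^2$ is non-increasing, hence $g(\tau_m)\le C\delta/\tau_m$ for $m<J$. For $u\le1$, telescoping yields
\[
\EE\Big|\sum_{0<s\le u-\tau_m}T_{u-s}\bar\xi_s\Big|_m^2\le e^{2\omega}\sum_{a\ge\tau_m}\big(g(a)-g(a+\tau_{m+1})\big)
\le e^{2\omega}\frac{\tau_{m+1}}{\delta}g(\tau_m)\le C\tau_m .
\]
Thus Lemma \ref{lem:HJ} applies with $r=\tau_m^{1/4}$, $\eps=C\tau_m^{1/2}$ and $K=20$. By the same union bound as before, with probability $1-o(1)$, for all $n_0<m<J$ and $u\in\tau_{m+3}\ZZ\cap\GG$,
\begin{equation}\label{eq:old}
\Big|\sum_{0<s\le u-\tau_m}T_{u-s}\xi_s\Big|_m\le20\Big(2\tau_m^{1/4}+\max_{0<s\le u-\tau_m}|T_{u-s}\xi_s|_m\Big).
\end{equation}

{\bf Step IV:} \emph{Summation.}
Let $t\le\tau_{n_0+2}$ and $n_0<m\le J-3$. Choose $u\in\tau_{m+3}\ZZ$ with $\tau_{m+3}\le u-t<2\tau_{m+3}$. Then $u\in\GG$ and
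\[
[\tau_{m+2},\tau_{m+1}]\subset[u-t,\,u-t+\tau_{m+1}]\subset[\tau_{m+3},\tau_m].
\]
The first inclusion gives $|X_t|_{\tau_{m+2},\tau_{m+1}}\le|\sum_{0<s\le t}T_{u-s}\xi_s|_m$. We estimate the terms with $u-s<\tau_m$ by Step II, and the others by \eqref{eq:old}. Using the second inclusion, we find
\[
|X_t|_{\tau_{m+2},\tau_{m+1}}^2\le C\Big(\rho_m^2+\tau_m^{1/2}+\sum_{0<s\le t}|T_{t-s}\xi_s|^2_{\tau_{m+3},\tau_m}\Big).
\]
Now sum over $m$. Since $\sum_{m\le J-3}|x|^2_{\tau_{m+3},\tau_m}\le3\|T_{\tau_J}x\|^2$, we obtain
\[
|X_t|^2_{\tau_{J-1},\tau_{n_0+2}}\le C\big(1+\mathcal S(t+\tau_J)\big),
\]
which is bounded by \eqref{eq:square}. Finally, $\|T_{\tau_{n_0+2}}X_t\|\le\kappa\|T_{\tau_{n_0+2}-t}X_t\|$, and the vectors $T_{\tau_{n_0+2}-t}X_t$ are the partial sums of $X_{\tau_{n_0+2}}$. By \eqref{eq:levy} and \eqref{eq:M}, they all have norm at most $1$ with probability $1-o(1)$. The assertion follows from the definition of $|\cdot|_{\tau_{J-1},\tau_{n_0+2}}$.
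\end{proof}

\begin{thm}[Characterization of the Hunt property]\label{thm:main}
Let $(P_t)$ be a generalized Mehler semigroup on $H$.
\begin{enumerate}[(i)]
\item If $(T_t)$ is quasi-contractive for some equivalent Hilbert norm, then $(P_t)$ has the Hunt property if and only if \HH{tail} and \HH{2} hold.
\item For an arbitrary $C_0$-semigroup $(T_t)$, conditions \HH{tail} and \HH{2} are necessary for the Hunt property, and conditions \HH{tail} and \HH{1} together are sufficient.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{thm:equiv} and Proposition \ref{prop:nec}. For sufficiency, by Theorem \ref{thm:equiv} and Proposition \ref{prop:dich}, it is enough to show that $\tilde X$ is bounded on $\DD\cap[0,\tau_{n_0+2}]$ with positive probability, for some $n_0$.

In case (i) we may pass to the equivalent norm, since all the conditions are invariant. By Proposition \ref{prop:contr} there is $n_0$ such that, for every large $J$, the event
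\[
\|T_{\tau_{J-1}}\tilde X_t\|\le C\quad\text{for all }t\in\tau_{J+5}\ZZ\cap[0,\tau_{n_0+2}]
\]
has probability at least $1/2$. Under \HH{1} the same follows from Proposition \ref{prop:blocks}, because $T_{\tau_J}\tilde X_t=\sum_m\eta_m(t+\tau_J)$. With probability at least $1/2$ these events occur for infinitely many $J$, and then $\|\tilde X_t\|\le C$ on $\DD\cap[0,\tau_{n_0+2}]$.
\end{proof}

\begin{rem}
Let $Z$ be an $H$-valued L\'evy process with L\'evy measure $\nu$, and let $\mu_t$ be the law of $\int_0^tT_{t-s}\,dZ_s$. Truncating the jumps at $r$ and using Chebyshev's inequality, we get
\[
\tilde\mu_t(\|y\|\ge r)\le Ct\Big(r^{-2}+\int(\|x\|^2r^{-2}\wedge1)\,\nu(dx)\Big),\qquad t\le1.
\]
This gives \HH{tail}, which is unaffected by symmetrization since $\mu_t\to\delta_0$. It also forces $r_k^2=O(t_{k-1})$ in \eqref{eq:adm}. So for $H$-valued noise the Hunt property holds for every $C_0$-semigroup.
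\end{rem}

\section{Gaussian noise and the role of quasi-contractivity}\label{S:gauss}

Let $\mu_t$ be Gaussian with covariance $Q_t$, so that $Q_{t+s}=Q_s+T_sQ_tT_s^*$. Given a scale, put
\begin{equation}\label{eq:Gamma}
\Gamma_k:=T_{t_{k+1}}Q_{t_k}T_{t_{k+1}}^*=Q_{t_k+t_{k+1}}-Q_{t_{k+1}}\le Q_{t_{k-1}}-Q_{t_{k+1}} .
\end{equation}
Then $\sum_k\tr\Gamma_k\le2\tr Q_1$. By Gaussian concentration, $\PP(\|G\|>\sqrt{\tr\Gamma}+\sqrt{2L\|\Gamma\|})\le e^{-L}$ for $G\sim N(0,\Gamma)$. Hence \eqref{eq:adm} implies
\begin{equation}\label{eq:gq}
r_k^2\le4\tr\Gamma_k+8\kappa^2\|Q_{t_k}\|\log(t_{k-1}/t_k).
\end{equation}
The same concentration inequality shows that
\begin{equation}\label{eq:gtail}
\|Q_t\|\log(1/t)\to0\quad\Longrightarrow\quad\mu_t(\|y\|>\eps)=o(t)\ \text{ for every }\eps>0 .
\end{equation}
The next result extends Fernique's criterion \cite{Fe} in $\ell^2$ beyond diagonal equations.

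\begin{coro}\label{cor:gauss}
If $(T_t)$ is quasi-contractive and the $\mu_t$ are Gaussian, then the Hunt property holds if and only if
\[
\int_0^1\|Q_t\|\,\frac{dt}t<\infty,
\]
where $\|Q_t\|$ is the operator norm. In that case the paths are continuous.
\end{coro}

\begin{proof}
Suppose that the integral converges. Since $\|Q_t\|$ is increasing, \eqref{eq:gq} gives \HH{2}, and $\|Q_t\|\log(1/t)\to0$. Then \eqref{eq:gtail} gives \HH{tail}. It also gives $\max_{i\le n}\|\xi(\frac{i-1}n,\frac in)\|\to0$ in probability, which excludes jumps.

Conversely, take $t_k=\tau_k$. Projecting on a top eigenvector of $\Gamma_k$, we see that \eqref{eq:adm} holds with $r_k^2=c\,2^k\|\Gamma_k\|$, for an absolute constant $c>0$. Thus $\sum2^k\|\Gamma_k\|<\infty$. As $Q_{\tau_k}\le\sum_{j\ge k}\Gamma_j$, we get $\sum2^k\|Q_{\tau_k}\|<\infty$, and the integral converges.
\end{proof}

If $Q_t=\int_0^tT_sQT_s^*\,ds$ with $Q$ bounded, then $\|Q_t\|=O(t)$. So for quasi-contractive semigroups, $\tr Q_t<\infty$ alone gives continuous paths. This is false for general semigroups.

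\begin{thm}\label{thm:counter}
For every $p>1$ there exist a separable Hilbert space $H$, a compact operator $Q\ge0$ and bounded $C_0$-semigroups $(T_t)$, $(T'_t)$ on $H$ with the following properties.
\begin{enumerate}[(i)]
\item $T_sQT_s^*=T'_sQ(T'_s)^*$ for all $s$, and $Q_t:=\int_0^tT_sQT_s^*\,ds$ is of trace class. Thus $\mu_t:=N(0,Q_t)$ satisfies \eqref{eq:M} for both semigroups, and $\mu_t\circ T_s^{-1}=\mu_t\circ(T'_s)^{-1}$ for all $s,t\geq0$.
\item Conditions \HH{tail} and \HH{p} hold.
\item The Mehler semigroup built from $(T'_t)$ has the Hunt property, with continuous paths. The process built from $(T_t)$ is a.s.\ unbounded on every time interval.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $p<2$. Choose $\beta$ and $\gamma$ with $1/p<\gamma<(1+\beta)/2<1$, and put $a_j:=j^{-\gamma}$.

\medskip
{\bf Step I:} \emph{The space and the semigroups.}
The functions $\cos(jx)$, $j\ge1$, have norms bounded above and below in $L^2((-\pi,\pi),|x|^{-\beta}dx)$. Let $f_j$ be their normalizations. By Babenko's theorem \cite{Ba} (see also \cite[Section 3]{VW}), they form a Schauder basis of their closed span $H_0$. Integrating over $|x|\le1/(2n)$ gives
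\begin{equation}\label{eq:cond}
\Big\|\sum_{n\le j<2n}x_jf_j\Big\|\ge c\,n^{(\beta-1)/2}\sum_{n\le j<2n}x_j\qquad\text{if all }x_j\ge0 .
\end{equation}
Let $H:=H_0\oplus K_1\oplus K_2\oplus\cdots$ be an orthogonal sum with $\dim K_j=2d_j-1$. Identify the real Euclidean space $H_j:=\mathbb Rf_j\oplus K_j$ with $\mathbb C^{d_j}$, in such a way that $f_j=d_j^{-1/2}(1,\dots,1)$. The $H_j$, $j\geq1$, form a Schauder decomposition of $H$, so the associated projections $\Delta_j$ have uniformly bounded partial sums. On $H_j$ define
\[
R_t^j:=\operatorname{diag}(e^{i\vartheta_{j,l}t})_{l\le d_j},\qquad T_t:=e^{-q_jt}R_t^j,\qquad T'_t:=e^{-q_jt}I .
\]
The parameters are chosen in Step III. They will satisfy
\begin{equation}\label{eq:param}
q_1=2,\qquad b_j^2:=q_ja_j^2/d_j\le2^{-j},\qquad q_{j+1}\ge2^j\big(q_j+\max_l|\vartheta_{j,l}|\big).
\end{equation}
Given $t>0$, let $n\geq1$ be minimal with $q_{n+1}t>1$, and write
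\[
T_t=\sum_{j<n}\Delta_j+\sum_{j<n}(e^{-q_jt}R_t^j-I)\Delta_j+\sum_{j\ge n}e^{-q_jt}R_t^j\Delta_j .
\]
By \eqref{eq:param}, $\|e^{-q_jt}R_t^j-I\|\le2^{-j}$ for $j<n$, and $q_jt\ge2^{j-n-1}$ for $j>n$. So $(T_t)$ is uniformly bounded. It is strongly continuous on each $H_j$, hence on $H$. The same holds for $(T'_t)$.

\medskip
{\bf Step II:} \emph{The noise.}
Let $\pi_j$ be the orthogonal projection onto $H_j$, and $Q:=\sum b_j^2\pi_j$. For both semigroups $T_sQT_s^*=\sum b_j^2e^{-2q_js}\pi_j$. So $\tr Q_t\le\sum a_j^2<\infty$ and $\|Q_t\|\le t$. This gives (i), and \HH{tail} follows from \eqref{eq:gtail}. For any scale, $\tr\Gamma_k=\sum_ja_j^2e^{-2q_jt_{k+1}}(1-e^{-2q_jt_k})$. As $t_{k+1}\le t_k/2$,
\[
\sum_k(\tr\Gamma_k)^{p/2}\le\sum_ja_j^p\sum_k\min\big(2q_jt_k,\,e^{-2q_jt_{k+1}}\big)^{p/2}\le C\sum_ja_j^p<\infty .
\]
With \eqref{eq:gq} this proves \HH{p}.

The semigroup $(T'_t)$ leaves $H_0$ and $H_0^\perp$ invariant. On $H_0$ the noise has finite trace $\sum b_j^2$, so that component of the process is continuous by \cite[Theorem 5.11]{DZ}. On $H_0^\perp$ the semigroup is contractive, and Corollary \ref{cor:gauss} applies. By Theorem \ref{thm:equiv}, the first half of (iii) follows.

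\medskip
{\bf Step III:} \emph{Choice of the parameters.}
Let $W^j$ be independent standard Brownian motions in $H_j$. The process built from $(T_t)$ is
\[
X_t=\sum_jR_t^jY_t^j,\qquad Y_t^j:=b_j\int_0^te^{-q_j(t-s)}R^j_{-s}\,dW_s^j,
\]
with convergence in $L^2$. The law of $Y^j$ does not depend on the frequencies $\vartheta_{j,l}$. Its coordinates are $a_jd_j^{-1/2}\zeta_l(t)$, where the $\zeta_l$ are i.i.d.\ complex Ornstein--Uhlenbeck processes whose law depends only on $q_j$. They satisfy $\EE|\zeta_l(t)|=\frac{\sqrt\pi}2(1-e^{-2q_jt})^{1/2}>3/4$ on $[1/2,1]$. The coefficient of $f_j$ in $X_t$ is
\[
x_j(t)=\frac{a_j}{d_j}\sum_{l\le d_j}\operatorname{Re}\big(e^{i\vartheta_{j,l}t}\zeta_l(t)\big).
\]

We construct inductively the parameters and finite partitions $\mathcal P_j$ of $[1/2,1]$ into intervals, starting from the trivial partition $\mathcal P_0$. Let $q_j$ and $\mathcal P_{j-1}$ be given. By the law of large numbers in $C[1/2,1]$, choose $d_j$ so large that $b_j^2\le2^{-j}$ and that, with probability greater than $1-2^{-j}$,
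\[
d_j^{-1}\sum_{l\le d_j}|\zeta_l(t)|>1/2\quad\text{on }[1/2,1].
\]
Fix a path with this property and an interval $I\in\mathcal P_{j-1}$. By continuity there are a subinterval of $I$ and a non-empty open subset $O$ of the torus $\mathbb T^{d_j}$ such that $d_j^{-1}\sum_l\operatorname{Re}(z_l\zeta_l(t))>1/2$ for $t$ in the subinterval and $z\in O$. Put $\vartheta_{j,l}=\Theta v_l$ with fixed rationally independent $v_l$. By Kronecker's theorem and compactness, every sufficiently long segment of the orbit $(e^{iv_ls})_l$ meets $O$. So for all large $\Theta$ we have $x_j>a_j/2$ on some subinterval of $I$.

We can therefore choose a deterministic $\Theta$, and then a sufficiently fine $\mathcal P_j$, such that the following holds with probability greater than $1-2^{-j}$: \emph{every interval of $\mathcal P_{j-1}$ contains an interval of $\mathcal P_j$ on which $x_j>a_j/2$.} Then we choose $q_{j+1}$ according to \eqref{eq:param}.

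By the Borel--Cantelli lemma, a.s.\ for every large $n$ there is $t\in\DD\cap[1/2,1]$ with $x_j(t)>a_j/2$ for all $n\le j<2n$. By \eqref{eq:cond} and the boundedness of the basis projections,
\[
\|X_t\|\ge c\,n^{(1+\beta)/2-\gamma}\longrightarrow\infty .
\]
Since \HH{tail} holds, Theorem \ref{thm:equiv} gives $\chi=\infty$, and Proposition \ref{prop:dich} completes the proof.
\end{proof}

\section{Generalized Mehler semigroups with cylindrical L\'evy noise}\label{S:cyl}

In this section $(T_t)$ is quasi-contractive and
\begin{equation}\label{eq:cyl}
\hat\mu_t(h)=\exp\Big(-\int_0^t\lambda(T_s^*h)\,ds\Big),\qquad h\in H,
\end{equation}
where $\lambda:H\to\mathbb C$ is negative definite and norm continuous, with $\lambda(0)=0$. Sazonov continuity is not assumed. The measure $\mu_t$ is infinitely divisible \cite{SS}. Let $Q_t$ be its Gaussian covariance and $M_t$ its L\'evy measure. By \eqref{eq:M}, relation \eqref{eq:Gamma} still holds, and $M_{t+s}=M_s+M_t\circ T_s^{-1}$ away from $0$.

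The function $\sqrt{\operatorname{Re}\lambda}$ is continuous and subadditive, hence bounded on balls. Averaging $-\log|\hat\mu_t(uh)|$ over $u\in[0,1]$ therefore gives
\begin{equation}\label{eq:weak}
\langle Q_th,h\rangle+\int\big(\langle y,h\rangle^2\wedge1\big)\,M_t(dy)\le Ct,\qquad\|h\|\le\kappa,\ t\le1 .
\end{equation}

\begin{thm}\label{thm:cyl}
The Hunt property holds if and only if both of the following conditions are satisfied.
\begin{enumerate}[(a)]
\item $\lim_{R\to\infty}\limsup_{t\downarrow0}t^{-1}M_t(\|y\|>R)=0$.
\item $\sum_kj_kr_k^2<\infty$ whenever $(t_k)$ is a scale, $j_k\geq1$ are integers, $r_k\in[0,1]$, and
\[
M_{t_k}\big(\|T_{t_{k+1}}y\|\ge r_k\big)\ge j_k\,(t_k/t_{k-1})^{1/j_k}\quad\text{for all $k\geq1$ with }r_k>0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Remark \ref{rem:robust} applies to (b) as well. Fix a scale and put
\[
\theta_k:=t_k/t_{k-1},\qquad\Pi_k:=M_{t_k}\circ T_{t_{k+1}}^{-1},\qquad v_k:=\tr\Gamma_k+\int(\|y\|^2\wedge1)\,\Pi_k(dy).
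\]
Telescoping as in \eqref{eq:Gamma} shows that $\sum v_k<\infty$. A vector with law $\tilde\mu_{t_k}\circ T_{t_{k+1}}^{-1}$ can be written as $\eta_k=G+\sum_i\eps_iy_i$. Here $G\sim N(0,2\Gamma_k)$, the $y_i$ are the points of a Poisson process on $H\setminus\{0\}$ with intensity $2\Pi_k$, the $\eps_i$ are random signs, and these three objects are independent.

\medskip
{\bf Step I:} \emph{\HH{2} implies (b).}
Let $r_k>0$ and $x:=\theta_k^{1/j_k}$. If $x>1/2$, then $j_kr_k^2\le2v_k$. If $x\le1/2$, then at least $j_k$ points have norm at least $r_k$, with probability at least $(1-e^{-2x})^{j_k}\ge\theta_k$. By \eqref{eq:PZ}, $\PP(\|\eta_k\|^2\ge j_kr_k^2/2)\ge\theta_k/12$. Now use Remark \ref{rem:robust}.

\medskip
{\bf Step II:} \emph{(b) implies \HH{2}.}
Put $\theta:=\theta_k/8$, $L:=\log(1/\theta)>1$, and, with $\sup\emptyset=0$,
\[
D_k:=2^{-k}+\sup\big\{jr^2:\ j\in\mathbb N,\ 1\le j\le2L,\ 0<r\le1,\ \Pi_k(\|y\|\ge r)\ge j\theta^{1/j}\big\}.
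\]
By (b), $\sum D_k<\infty$. For large $k$ we thus have $D:=D_k<1$, and
\[
\Pi_k(\|y\|^2>D/j)\le j\theta^{1/j},\qquad 1\le j\le2L .
\]
Delete the points with $\|y_i\|^2>D$ and call the resulting vector $\eta'$. Then $\PP(\eta'\ne\eta_k)\le2\theta$.

Let $\mathcal S$ be the sum of $\|y_i\|^2$ over the remaining points, and $z:=L/(2D)$. Then
\[
\log\EE e^{z\mathcal S}=2\int_{\|y\|^2\le D}(e^{z\|y\|^2}-1)\,\Pi_k(dy)\le4zv_k+8L .
\]
Indeed, the region $\|y\|^2\le D/L$ contributes at most $4zv_k$. The rest is covered by the shells $D/(2j)<\|y\|^2\le D/j$ with $j\le L$ a power of $2$, and such a shell contributes at most $4j\theta^{1/(2j)}e^{L/(2j)}=4j$. Hence $\PP(\mathcal S>4v_k+18D)\le\theta$.

Let $\Gamma'$ be the covariance of $\eta'$. We have $\tr\Gamma'\le2v_k$, and $\|\Gamma'\|\le Ct_k$ by \eqref{eq:weak}. The variable
\[
\|\eta'\|^2-\mathcal S-2\tr\Gamma_k=\big(\|G\|^2-\EE\|G\|^2\big)+2\Big\langle G,\sum_i\eps_iy_i\Big\rangle+\sum_{i\ne l}\eps_i\eps_l\langle y_i,y_l\rangle
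\]
is centered, with variance $2\tr(\Gamma'^2)\le Ct_k$. So it exceeds $C'\sqrt{t_{k-1}}$ with probability at most $\theta$, for a suitable constant $C'$. Altogether,
\[
\PP\big(\|\eta_k\|^2>6v_k+18D_k+C'\sqrt{t_{k-1}}\big)\le4\theta<\theta_k .
\]
Thus the numbers $r_k^2$ in \eqref{eq:adm} are eventually bounded by a summable sequence.

\medskip
{\bf Step III:} \emph{Under \HH{2}, (a) is equivalent to \HH{tail}.}
Apply \eqref{eq:levy}, and Lemma \ref{lem:HJ} with $K=2$ and $r=1$, to the increments over finer and finer partitions of a L\'evy process whose law at time $1$ is $\tilde\mu_t$. With $m:=M_t(\|y\|>R)$, this gives
\[
1-e^{-2m}\le2\tilde\mu_t(\|y\|>R),\qquad\tilde\mu_t(\|y\|>2R+5)\le4\tilde\mu_t(\|y\|>1)^2+2m .
\]
The proof of Theorem \ref{thm:main} shows that \HH{2} implies $\chi=0$. Hence $\tilde\mu_t(\|y\|>1)=O(t)$, by \eqref{eq:rate} applied to $\tilde X$. So (a) is equivalent to \HH{tail} for $(\tilde\mu_t)$, and therefore for $(\mu_t)$.
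\end{proof}

\begin{coro}\label{cor:log}
Suppose that $\operatorname{Re}\lambda(h)=\frac12\langle Qh,h\rangle+\int_H(1-\cos\langle x,h\rangle)\,\nu(dx)$, with $Q\geq0$ bounded and $\nu$ a Borel measure on $H$. Put $N(r):=\nu(\|x\|>r)$. If
\[
\int_0^1r\log^+N(r)\,dr<\infty,
\]
then the Hunt property holds.
\end{coro}

\begin{proof}
By uniqueness in the L\'evy--Khintchine formula, applied to finite-dimensional projections, $M_t(\|y\|>r)=\int_0^t\nu(\|T_sx\|>r)\,ds\le tN(r/\kappa)$ for $t\le1$. This gives (a).

In (b), the terms with $\theta_k^{1/j_k}>1/2$ are at most $2v_k$, and we discard them. The others satisfy $j_k\le\ell_k:=\log_2(1/t_k)$, where $\ell_k\ge2\ell_{k-1}$ and $\ell_0\geq1$. Let $n(r):=\log_2^+N(r/(2\kappa^2))$, and suppose that $r_k\ge r>0$. Then $t_k2^{n(r)}\ge\theta_k^{1/j_k}$. For $j_k=1$ this gives $k\le\ell_{k-1}\le n(r)$, and for $j_k\ge2$ it gives $\ell_k\le2n(r)$. Hence $\sum_{k:\,r_k\ge r}j_k\le5n(r)$, and
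\[
\sum_kj_kr_k^2\le10\int_0^1r\,n(r)\,dr<\infty.\qedhere
\]
\end{proof}

\begin{exam}
The corollary allows $\log N(r)=O(r^{-a})$ for every $a<2$. The conclusion fails for $a=2$. Let $H=\bigoplus_{k\geq1}H_k$ with $\dim H_k=1/\tau_k$ and $A=-\tau_k^{-1}I$ on $H_k$. Let each coordinate of $H_k$ independently receive symmetric jumps $\pm2^{-k/2}$ at rate one. Then $\int\|y\|^2M_t(dy)\le\sum2^{-k}$, so $\mu_t$ exists on $H$, and $N(r)\le2^{1+r^{-2}}$. Take $t_k=\tau_k$, $r_k=e^{-2}2^{-k/2}$ and $j_k=\lfloor2^{k-1}/k\rfloor$. Then $\Pi_k(\|y\|\ge r_k)\ge1\ge j_k\theta_k^{1/j_k}$, while $\sum j_kr_k^2=\infty$.
\end{exam}

\subsection{Application to stochastic heat equations}

Let $A$ be the Dirichlet Laplacian on $H=L^2(D)$, where $D\subset\mathbb R^d$ is a bounded domain. Let $(e_k)$ be an orthonormal eigenbasis, with $Ae_k=-a_ke_k$ and $a_k\asymp k^{2/d}$. Following \cite{BCR}, consider
\[
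\lambda(h)=\|\Sigma_1h\|^2+\|\Sigma_2h\|^\alpha,\qquad0<\alpha<2,
\]
with bounded self-adjoint operators $\Sigma_1,\Sigma_2\geq0$.

\begin{coro}\label{cor:heat}
Formula \eqref{eq:cyl} defines a generalized Mehler semigroup on $L^2(D)$ with the Hunt property if and only if
\[
\sum_kk^{-2/d}\|\Sigma_1e_k\|^2<\infty\qquad\text{and}\qquad\sum_k\|\Sigma_2e_k\|^2<\infty .
\]
\end{coro}

\begin{proof}
The first condition says that the Gaussian covariance $Q_t=2\int_0^tT_s\Sigma_1^2T_s\,ds$ has finite trace, so it is necessary. Suppose that both conditions hold, and let $G\sim N(0,\Sigma_2^2)$. For a suitable $c_\alpha>0$, the function $\|\Sigma_2h\|^\alpha$ is the exponent of the $H$-valued L\'evy process with L\'evy measure
\[
\nu(B)=c_\alpha\int_0^\infty\PP(uG\in B)\,u^{-1-\alpha}\,du,\qquad\nu(\|x\|>r)=\frac{c_\alpha}\alpha\,r^{-\alpha}\,\EE\|G\|^\alpha .
\]
So the $\mu_t$ exist and satisfy \eqref{eq:M}, and Corollary \ref{cor:log} applies.

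Conversely, assume the Hunt property, and let $\pi_n$ be the projection onto the span of $e_1,\dots,e_n$. As $t\to0$, the $\lfloor1/t\rfloor$-th convolution power of $\mu_t\circ\pi_n^{-1}$ converges to the law with exponent $\lambda\circ\pi_n$. Its L\'evy measure has the form above, with $G_n\sim N(0,\pi_n\Sigma_2^2\pi_n)$. By the limit theorem for triangular arrays,
\[
\liminf_{t\downarrow0}t^{-1}\mu_t(\|y\|>R)\ge\frac{c_\alpha}\alpha\,R^{-\alpha}\,\EE\|G_n\|^\alpha .
\]
By \HH{tail} and the equivalence of Gaussian moments, $\EE\|G_n\|^2=\sum_{k\le n}\|\Sigma_2e_k\|^2$ is bounded in $n$.
\end{proof}

\begin{rem}
For $\|\Sigma_ie_k\|\asymp k^{\gamma_i}$, the exact range is $\gamma_1<1/d-1/2$ and $\gamma_2<-1/2$. The sufficient condition in \cite{BCR} is $\gamma_1<1/d-1/2$ and $\gamma_2<-1/\alpha$.
\end{rem}

In Corollary \ref{cor:heat}, scaling forces the jump part of the noise to be $H$-valued. The last example, from the class studied in \cite{Betal}, has a threshold far from that requirement.

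\begin{exam}
Let $D=(0,\pi)$, so that $a_n=n^2$, and let $Z=\sum_n\beta_nL^ne_n$ with $1\ge\beta_1\ge\beta_2\ge\dots>0$. Here the $L^n$ are independent and make symmetric jumps $\pm1$ at rate one. The solution always takes values in $H$, whereas $Z$ does so only if $\sum\beta_n^2<\infty$. We claim that \emph{the Hunt property holds if and only if}
\[
\sum_{n\ge2}\frac{\beta_n^2}{n\log n}<\infty .
\]
By condensation, this is equivalent to $\sum_k\beta_{1/\tau_k}^2<\infty$. Condition (a) of Theorem \ref{thm:cyl} is trivial, and
\[
M_t(\|y\|\ge r)=\sum_{n:\,\beta_n\ge r}\min\Big(t,\frac{\log(\beta_n/r)}{n^2}\Big)\le\min\Big(t\,\#\{n:\beta_n\ge r\},\ 2\sqrt{t\log(1/r)}\Big).
\]
Consider (b). If $j_k\ge3$, then $\theta_k^{1/j_k}\ge t_k^{1/3}$, and the second bound gives $j_kr_k^2\le2t_k^{1/6}$. If $j_k\le2$, the first bound gives $\#\{n:\beta_n\ge r_k\}\ge1/t_{k-1}\ge1/\tau_{k-1}$, that is, $r_k\le\beta_{1/\tau_{k-1}}$. This proves sufficiency. For necessity, take $t_k=\tau_k$, $j_k=1$ and $r_k=e^{-2}\beta_{1/\tau_{k-1}}$.
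\end{exam}

\end{document}
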